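# Two folds suffice: a short proof that hierarchical Epistemic Strategy Logic is decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maubert and Murano proved that model checking Epistemic Strategy Logic (ESL) is decidable on hierarchical instances. We give a short proof by one induction, which translates ESL into monadic second-order logic (MSO) over one fixed tree. A single lemma handles both sources of imperfect information: a strategy quantifier folds together indistinguishable futures, and a knowledge operator folds together indistinguishable pasts. The only results used without proof are Rabin's tree theorem and the positional determinacy of parity games.

## 1. Introduction

ESL combines quantification over imperfect-information strategies with knowledge operators. Agents have perfect recall, and their power of observation changes when they change strategy. We reprove the main theorem of [1] in full.

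**Theorem 1 (Maubert and Murano).** *Model checking ESL is decidable on hierarchical instances.*

**Previous work.** The case without knowledge operators is due to Berthon, Maubert, Murano, Rubin and Vardi [2]. The only previous proof of Theorem 1 that we know is the original one. It has three layers.

1. ESL is reduced to an intermediate logic: quantified CTL\* with imperfect information, knowledge and observation change, interpreted over products of local states. The reduction is shown to preserve hierarchy.
2. The quantifiers of that logic are handled by the alternating tree automata construction of [2]. This combines narrowing [3], which changes the directions of the input tree, with alternation removal and projection.
3. Knowledge is handled by $k$-trees, which are nested information sets [4, 5], extended to changing observations in [6].

The combination of the last two layers is given in [1] as a proof sketch. The later journal version of [2] also goes through quantified CTL\*, and does not treat knowledge.

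**What is new.** We show that the strategy quantifier and the knowledge operator are two applications of the same closure property of MSO (Lemma 2). This gives the following simplifications.

- The third layer disappears. We construct no information sets or $k$-trees, and nested knowledge needs no separate argument.
- There is no purpose-built intermediate logic, no transformation of the model, and no change of tree during the induction.
- Automata are handled only once, in the short proof of the lemma.

The two classical results we quote say nothing about imperfect information. They are the standard tree automata theory on which the second layer above already rests. We use no result from [1–6].

As a by-product, the same translation decides a strictly larger class, in which knowledge operators may refer to previously quantified strategies (Section 5). Like the original procedure, ours is non-elementary, and we claim no better complexity bound.

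**Credit.** Lemma 2 is not new as a closure property. It is a special case of the compatibility of MSO with unfolding [7, 8], and its proof uses the idea behind narrowing [3]. We prove it in full. Coding strategies by tree labellings is standard [2, 9]. That uniformity matters only on continuations of the current history is remarked in [1]. Our contribution is the choice of the two folds and the induction that combines them.

## 2. The logic

### Games

Fix finite sets $Ag$ of agents, $AP$ of propositions and $Obs$ of observation symbols. A game $\mathcal G$ consists of:

- finite nonempty sets $V$ of positions and $Ac$ of actions;
- a transition function $\delta:V\times Ac^{Ag}\to V$ and a valuation $\ell:V\to2^{AP}$;
- an equivalence relation $\sim_o$ on $V$ for each $o\in Obs$;
- an initial position $v_\iota$, and an initial observation $o^\iota_a$ for each agent $a$.

Let $T=V^*$ be the tree of all finite words, with prefix order $\preceq$. Letters are numbered from 1. Two words are *comparable* if one is a prefix of the other. A *branch* is the set of finite prefixes of an infinite word. A *history* is a word that starts with $v_\iota$ and follows transitions of $\mathcal G$.

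Extend $\sim_o$ letter by letter to words of equal length. An *$o$-strategy* is a map $T\to Ac$ that is constant on $\sim_o$-classes. Only its values on histories will matter. Any such map defined on histories alone extends to $T$, class by class.

### Syntax

History formulas $\varphi$ and path formulas $\psi$ are given by

$$\varphi::=p\mid\neg\varphi\mid\varphi\vee\varphi\mid\langle\!\langle x\rangle\!\rangle^o\varphi\mid(a,x)\varphi\mid(a,?)\varphi\mid\mathsf K_a\varphi\mid\mathsf A\psi,$$

$$\psi::=\varphi\mid\neg\psi\mid\psi\vee\psi\mid\mathsf X\psi\mid\psi\,\mathsf U\,\psi.$$

Fix a sentence $\Phi$, that is, a history formula without free variables. Let $Var$ be its set of variables. As in [1], we rename variables so that each $x$ is quantified once, and we write $o_x$ for the observation on its quantifier. "Subformula" always means an occurrence in $\Phi$.

Agent $a$ is *bound to $x$* at a subformula if the nearest operator of the form $(a,\cdot)$ strictly above it is $(a,x)$. If that operator is $(a,?)$, or there is none, then $a$ is unbound.

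### Semantics

An *assignment* $\chi$ gives each variable $x$ an $o_x$-strategy. An agent bound to $x$ plays $\chi(x)$. A *record* $r$ gives, for each agent $a$ and $i\in\mathbb N$, the set $r_a(i)\subseteq Obs$ of observations with which $a$ sees the $i$-th position. Put

$$y\approx^r_a\rho\iff |y|=|\rho|\ \text{ and }\ y_i\sim_o\rho_i\ \text{ for all }1\le i\le|\rho|\text{ and }o\in r_a(i).$$

For a history $\rho$, the relation $\chi,r,\rho\models\varphi$ has the usual Boolean clauses and the following ones.

- $p$ holds iff $p\in\ell(\mathrm{last}(\rho))$.
- $\langle\!\langle x\rangle\!\rangle^o\varphi$ holds iff $\chi[x\mapsto\sigma],r,\rho\models\varphi$ for some $o$-strategy $\sigma$.
- $(a,?)\varphi$ holds iff $\chi,r,\rho\models\varphi$.
- $(a,x)\varphi$ holds iff $\chi,r',\rho\models\varphi$, where $r'$ equals $r$ except that
$$r'_a(|\rho|)=r_a(|\rho|)\cup\{o_x\},\qquad r'_a(i)=\{o_x\}\ \text{ for }i>|\rho|.\tag{1}$$
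- $\mathsf K_a\varphi$ holds iff $\chi,r,y\models\varphi$ for every history $y\approx^r_a\rho$.
- $\mathsf A\psi$ holds iff $\psi$ holds at $\rho$ along every outcome from $\rho$.

An *outcome from $\rho$* is a branch $B$ containing $\rho$ with the following property. Whenever $\rho\preceq w$, $v\in V$ and $wv\in B$, there is $c\in Ac^{Ag}$ such that

$$\delta(\mathrm{last}(w),c)=v,\qquad c_a=\chi(x)(w)\ \text{ whenever $a$ is bound to $x$ at }\mathsf A\psi.\tag{2}$$

Along a branch, path formulas have their usual LTL meaning. A history formula is evaluated at the current node, with the same $\chi$ and $r$.

Finally, $\mathcal G\models\Phi$ means $\chi,r^\iota,v_\iota\models\Phi$, where $r^\iota_a(i)=\{o^\iota_a\}$ for all $i$. The choice of $\chi$ is irrelevant.

*Relation to the notation of [1].* There, assignments also store the agents' strategies. Evaluation starts with no agent bound, as in the reduction in [1], so these strategies are determined by the bindings as above. Also, a record in [1] is a list of timed observation changes, which determines a sequence of observations at each time. Our $r_a(i)$ is the set of entries of that sequence at the $i$-th position, and appending a change has exactly the effect (1).

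The text and the reduction in [1] update the record at a binding, although the displayed semantic clause omits the update. Our proof covers that literal reading too: omit the update in (1) and in Case 2 below.

### Hierarchical instances

Let $\mathrm{Use}(\varphi)$ be the set of variables $x$ such that

- $x$ is quantified strictly above $\varphi$, and
- some agent is bound to $x$ at some subformula $\mathsf A\psi$ of $\varphi$, possibly $\varphi$ itself.

Passing to an immediate subformula adds no variable to this set, except that passing under $\langle\!\langle x\rangle\!\rangle^o$ may add $x$.

The instance $(\Phi,\mathcal G)$ is *hierarchical* if:

**(H1)** whenever $\langle\!\langle x\rangle\!\rangle^{o}$ is in the scope of $\langle\!\langle x'\rangle\!\rangle^{o'}$, we have ${\sim_o}\subseteq{\sim_{o'}}$;

**(H2)** $\mathrm{Use}(\mathsf K_a\varphi)=\emptyset$ for every subformula $\mathsf K_a\varphi$.

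In the terminology of [1], (H2) says that all epistemic subformulas are *free*.

## 3. The folding lemma

We use MSO over $T$ with the successor functions $w\mapsto wv$, for $v\in V$. The prefix order, "$B$ is a branch" and "$z$ is a history" are definable.

A *labelling* is a map from $T$ to a finite set. It is coded by a tuple of sets, so formulas may take labellings as parameters and quantify over them. A labelling definable from other parameters may be substituted into a formula.

A *parity tree automaton* over a finite alphabet $\Sigma$ has a finite state set $Q$, an initial state $q_0$, a priority in $\mathbb N$ for each state, and transition sets $\Delta(q,b)\subseteq Q^V$ for $q\in Q$, $b\in\Sigma$. By adding a rejecting sink, we take these sets to be nonempty. A *run* on $\lambda:T\to\Sigma$ is a map $R:T\to Q$ with

$$R(\varepsilon)=q_0,\qquad (R(uv))_{v\in V}\in\Delta(R(u),\lambda(u))\ \text{ for all }u.$$

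It is *accepting* if every branch satisfies the parity condition: the largest priority seen infinitely often is even. We use two classical facts.

**Rabin's theorem** ([10]; see [11] for the parity form). *From an MSO formula $\beta(\lambda)$ whose only parameter is a labelling, one can compute a parity tree automaton that has an accepting run on exactly the labellings satisfying $\beta$. Truth of MSO sentences in $T$ is decidable, uniformly in $V$.*

**Positional determinacy** ([12]; see also [13]). *In a parity game with finitely many priorities on a possibly infinite graph, a player who wins from a position has a winning strategy from it that depends only on the current position.*

A labelling $g:T\to V$ can be read as redirecting each node $wv$ to its sibling $w\,g(wv)$. Following these redirections from the root defines the **fold** $f_g:T\to T$:

$$f_g(\varepsilon)=\varepsilon,\qquad f_g(uv)=w\,g(wv)\quad\text{where }w=f_g(u).$$

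A fold preserves lengths and prefixes. The value $g(\varepsilon)$ plays no role.

**Lemma 2.** *From an MSO formula $\alpha(z,t)$, with $z$ a node and $t$ a labelling, one can compute an MSO formula $\alpha^\#(z,t,g)$ such that*

$$\alpha^\#(z,t,g)\iff\alpha(y,\,t\circ f_g)\ \text{ for every }y\in f_g^{-1}(z).$$

*Proof.* Take a parity tree automaton for the formula

$$\beta(e,t):=\forall y\,\big(e(y)=1\to\alpha(y,t)\big),$$

where $e:T\to\{0,1\}$. Given $z,t,g$, let $\lambda=(e_z,t)$, where $e_z$ is the characteristic function of $\{z\}$. Since $e_z\circ f_g$ is the characteristic function of $f_g^{-1}(z)$, we must express that the automaton accepts $\lambda\circ f_g$.

Consider the following parity game, starting at $(\varepsilon,q_0)$. At $(w,q)$, Eve chooses $d\in\Delta(q,\lambda(w))$, then Adam chooses $v\in V$, and play moves to

$$\big(w\,g(wv),\ d(v)\big).$$

The intermediate positions are $(w,q,d)$ and $(w,q,d,v)$. Every position has the priority of its state, and Eve wins if the parity condition holds.

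After Adam has chosen the letters of a word $u$, the current node is $f_g(u)$. So a strategy for Eve gives a run on $\lambda\circ f_g$: let $R(u)$ be the state reached when Adam plays $u$. Conversely, a run $R$ gives a strategy: after $u$, choose $(R(uv))_{v\in V}$. In both directions, the state sequences of the plays are those along the branches of the run. Hence the automaton accepts $\lambda\circ f_g$ iff Eve wins, and this holds iff she wins positionally.

A positional strategy is a labelling $h:T\to(Q^V)^Q$ with $h(w)(q)\in\Delta(q,\lambda(w))$ for all $w,q$. A play visits one node at each depth, and these nodes form a branch. So $h$ is winning iff the following holds for every branch $B$ and labelling $k:T\to Q$:

> If $k(\varepsilon)=q_0$, and for each $w\in B$ there is $v\in V$ such that $w'=w\,g(wv)$ lies in $B$ and $k(w')=h(w)(k(w))(v)$, then $k$ satisfies the parity condition along $B$.

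Since $Q$ and $V$ are finite, this is an MSO condition. Let $\alpha^\#$ say that such an $h$ exists. ∎

The lemma folds *all* components of $t$ by the same map. This is why hierarchy is needed below: the fold for an inner operator must not disturb the outer strategies still in use.

## 4. Proof of Theorem 1

We store assignments and records in one labelling $t$, with components $t_x:T\to Ac$ for $x\in Var$ and $t_a:T\to2^{Obs}$ for $a\in Ag$. Say that $t$ **encodes $(\chi,r)$ for $\varphi$ at $\rho$** if:

**(S)** $t_x(\rho u)=\chi(x)(\rho u)$ for all $x\in\mathrm{Use}(\varphi)$ and $u\in T$;

**(R)** $t_a(w)=r_a(|w|)$ for all agents $a$ and all $w$ comparable with $\rho$.

Nothing is required of $t$ elsewhere. Since a fold $f$ preserves lengths and prefixes, we have:

$$\text{if $t$ satisfies (R) at $\rho$ and $f(y)=\rho$, then $t\circ f$ satisfies (R) at $y$.}\tag{3}$$

**Proposition 3.** *Let $(\Phi,\mathcal G)$ be hierarchical. For every history subformula $\theta$ of $\Phi$ one can compute an MSO formula $[\theta](z,t)$ such that, for all assignments $\chi$, records $r$ and histories $\rho$,*

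$$\chi,r,\rho\models\theta\iff[\theta](\rho,t)$$

*whenever $t$ encodes $(\chi,r)$ for $\theta$ at $\rho$.*

*Proof.* By induction on $\theta$. In each case we define the formula, and check it for arbitrary $\chi,r,\rho,t$ as in the statement.

**Case 1: atoms, Boolean connectives and unbinding.** The formula $[p]$ says that $z$ ends in a letter $v$ with $p\in\ell(v)$. The translation commutes with $\neg$ and $\vee$, and $[(a,?)\varphi]:=[\varphi]$. Correctness is immediate.

**Case 2: $\theta=(a,x)\varphi$.** Put $[\theta](z,t):=[\varphi](z,t')$, where $t'$ equals $t$ except that

$$t'_a(z)=t_a(z)\cup\{o_x\},\qquad t'_a(w)=\{o_x\}\ \text{ for }w\succ z.$$

For $z=\rho$, the labelling $t'$ encodes $(\chi,r')$ for $\varphi$ at $\rho$, with $r'$ as in (1). The induction hypothesis applies.

**Case 3: $\theta=\mathsf A\psi$.** Translate path formulas along a branch $B$ in the usual way. For a history formula $\varphi$, let $\varphi^B(z):=[\varphi](z,t)$. Commute with $\neg$ and $\vee$, and put

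$$(\mathsf X\psi_1)^B(z):=\bigvee_{v\in V}\big(zv\in B\wedge\psi_1^B(zv)\big),$$

$$(\psi_1\mathsf U\psi_2)^B(z):=\exists y\in B\,\Big(z\preceq y\wedge\psi_2^B(y)\wedge\forall w\,\big(z\preceq w\prec y\to\psi_1^B(w)\big)\Big).$$

Let $\mathrm{Out}(B,z,t)$ be the definition of "$B$ is an outcome from $z$", with $t_x$ in place of $\chi(x)$ in (2). This is an MSO formula. Put

$$[\theta](z,t):=\forall B\,\big(\mathrm{Out}(B,z,t)\to\psi^B(z)\big).$$

By (S), $\mathrm{Out}(B,\rho,t)$ defines exactly the outcomes from $\rho$. Conditions (S) and (R) at $\rho$ imply the same conditions at every extension of $\rho$. So the induction hypothesis applies to the maximal history subformulas of $\psi$ wherever they are evaluated.

**Case 4: $\theta=\langle\!\langle x\rangle\!\rangle^o\varphi$. Fold the future.** Choose a representative in each $\sim_o$-class of $V$. Let $m(v)$ be the representative of the class of $v$, and extend $m$ to words letter by letter. Define $g$ from $z$ by

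$$g(wv)=\begin{cases}m(v)&\text{if }z\preceq w,\\ v&\text{otherwise.}\end{cases}$$

For $s:T\to Ac$, let $t[x\mapsto s]$ be $t$ with its component $t_x$ replaced by $s$. Put

$$[\theta](z,t):=\exists s\ [\varphi]^\#\big(z,\,t[x\mapsto s],\,g\big).$$

Take $z=\rho$ and $f=f_g$. Then $f$ fixes all words of length at most $|\rho|$, and $f(\rho u)=\rho\,m(u)$. In particular $f^{-1}(\rho)=\{\rho\}$, so Lemma 2 gives

$$[\theta](\rho,t)\iff[\varphi]\big(\rho,\ t[x\mapsto s]\circ f\big)\ \text{ for some }s.\tag{4}$$

Say that an $o$-strategy $\sigma$ and a labelling $s$ *match* if $\sigma(\rho u)=s(\rho\,m(u))$ for all $u$.

- Every $o$-strategy $\sigma$ matches some $s$. Take $s=\sigma$, since $\rho u\sim_o\rho\,m(u)$.
- Every $s$ matches some $o$-strategy. Put $\sigma(wu)=s(\rho\,m(u))$ for all $w$ of length $|\rho|$, and use one fixed action on shorter words. This is an $o$-strategy because $u\sim_ou'$ implies $m(u)=m(u')$.

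If $\sigma$ and $s$ match, then $t[x\mapsto s]\circ f$ encodes $(\chi[x\mapsto\sigma],r)$ for $\varphi$ at $\rho$. Indeed, (R) follows from (3), and (S) for $x$ is the definition of matching. Any other $x'\in\mathrm{Use}(\varphi)$ belongs to $\mathrm{Use}(\theta)$, and ${\sim_o}\subseteq{\sim_{o_{x'}}}$ by (H1). Therefore

$$t_{x'}(f(\rho u))=\chi(x')(\rho\,m(u))=\chi(x')(\rho u).$$

By induction, every matching pair satisfies

$$[\varphi]\big(\rho,\ t[x\mapsto s]\circ f\big)\iff\chi[x\mapsto\sigma],r,\rho\models\varphi.$$

Since every $s$ and every $\sigma$ has a match, (4) gives the claim.

**Case 5: $\theta=\mathsf K_a\varphi$. Fold the past.** Define $g$ from $z$ and $t$ by

$$g(wv)=\begin{cases}v'&\text{if }v'\in V,\ wv'\preceq z\text{ and }v\sim_ov'\text{ for all }o\in t_a(wv'),\\ v&\text{if there is no such }v'.\end{cases}$$

At most one letter $v'$ satisfies $wv'\preceq z$, so $g$ is well defined. Let $\alpha(z,t)$ say "if $z$ is a history then $[\varphi](z,t)$", and put

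$$[\theta](z,t):=\alpha^\#(z,t,g).$$

Take $z=\rho$ and $f=f_g$. By (R), for $1\le i\le|\rho|$ and $v\in V$,

$$g(\rho_1\cdots\rho_{i-1}v)=\rho_i\iff v\sim_o\rho_i\ \text{ for all }o\in r_a(i).$$

By the definition of a fold, $f(y)=\rho$ iff $|y|=|\rho|$ and $g(\rho_1\cdots\rho_{i-1}y_i)=\rho_i$ for all $1\le i\le|\rho|$. Hence

$$f^{-1}(\rho)=\{y:y\approx^r_a\rho\}.$$

By Lemma 2, $[\theta](\rho,t)$ holds iff $[\varphi](y,t\circ f)$ holds for every history $y\approx^r_a\rho$. For each such $y$, the labelling $t\circ f$ encodes $(\chi,r)$ for $\varphi$ at $y$: (R) follows from (3), and (S) is vacuous by (H2). By induction, $[\varphi](y,t\circ f)$ is equivalent to $\chi,r,y\models\varphi$. This is the semantics of $\mathsf K_a\varphi$. ∎

*Proof of Theorem 1.* Let $t^\iota$ be a constant labelling with $t^\iota_a(w)=\{o^\iota_a\}$ for all $a,w$. Since $\mathrm{Use}(\Phi)=\emptyset$, it encodes $(\chi,r^\iota)$ for $\Phi$ at $v_\iota$, for any $\chi$. Thus $\mathcal G\models\Phi$ iff the computable MSO sentence $[\Phi](v_\iota,t^\iota)$ holds in $T$. This is decidable by Rabin's theorem. ∎

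## 5. A by-product: knowledge about current strategies

Each of (H1) and (H2) was used once, to check that a fold preserves (S). It is enough that each operator observe at least as much as the outer strategies it uses.

For a subformula $\theta$, let $O_a(\theta)$ consist of $o^\iota_a$ and all $o_x$ such that $(a,x)$ occurs strictly above $\theta$. These are the observations that $a$ has held on the way to $\theta$.

**Theorem 4.** *Model checking ESL is decidable on the instances in which, for every history subformula $\theta$ and every $x\in\mathrm{Use}(\theta)$:*

1. *if $\theta=\langle\!\langle x'\rangle\!\rangle^o\varphi$, then ${\sim_o}\subseteq{\sim_{o_x}}$;*
2. *if $\theta=\mathsf K_a\varphi$, then ${\sim_o}\subseteq{\sim_{o_x}}$ for all $o\in O_a(\theta)$.*

*Proof.* Keep the same translation, and prove Proposition 3 for records satisfying $\emptyset\ne r_a(i)\subseteq O_a(\theta)$ for all $a,i$. The initial record has this property, and each semantic clause passes it on to the subformulas.

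Cases 1–3 are unchanged, and Case 4 uses only condition 1. In Case 5 we must now check (S) at $y\approx^r_a\rho$ for each $x\in\mathrm{Use}(\varphi)=\mathrm{Use}(\theta)$. Condition 2 and the restriction on $r$ give $y\sim_{o_x}\rho$. The labelling $g$ redirects no node longer than $\rho$, so $f(yu)=\rho u$. Therefore

$$t_x(f(yu))=\chi(x)(\rho u)=\chi(x)(yu),$$

which is (S). Conclude as for Theorem 1. ∎

Every hierarchical instance satisfies these conditions, and the inclusion is strict. For example, let $o$ be the initial observation of $a$, and let $\mathsf G$ and $\mathsf F$ abbreviate "always" and "eventually". The sentence

$$\mathsf{AG}\,\langle\!\langle x\rangle\!\rangle^o(a,x)\,\mathsf K_a\,\mathsf{AF}\,p$$

says that $a$ always has a strategy that she knows will lead to $p$. It violates (H2), but is covered by Theorem 4.

## References

[1] B. Maubert and A. Murano. Reasoning about knowledge and strategies under hierarchical information. *KR*, 2018. arXiv:1806.00028.

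[2] R. Berthon, B. Maubert, A. Murano, S. Rubin and M. Y. Vardi. Strategy Logic with imperfect information. *LICS*, 2017, arXiv:1805.12592. Journal version: *ACM Transactions on Computational Logic* 22(1), 2021, arXiv:2003.04730.

[3] O. Kupferman and M. Y. Vardi. Church's problem revisited. *Bulletin of Symbolic Logic* 5(2), 1999.

[4] R. van der Meyden. Common knowledge and update in finite environments. *Information and Computation* 140(2), 1998.

[5] R. van der Meyden and N. V. Shilov. Model checking knowledge and time in systems with perfect recall. *FSTTCS*, 1999.

[6] A. Barrière, B. Maubert, A. Murano and S. Rubin. Changing observations in epistemic temporal logic. arXiv:1805.06881, 2018.

[7] B. Courcelle. The monadic second-order logic of graphs IX: Machines and their behaviours. *Theoretical Computer Science* 151(1), 1995.

[8] B. Courcelle and I. Walukiewicz. Monadic second-order logic, graph coverings and unfoldings of transition systems. *Annals of Pure and Applied Logic* 92(1), 1998.

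[9] F. Laroussinie and N. Markey. Augmenting ATL with strategy contexts. *Information and Computation* 245, 2015.

[10] M. O. Rabin. Decidability of second-order theories and automata on infinite trees. *Transactions of the American Mathematical Society* 141, 1969.

[11] W. Thomas. Languages, automata, and logic. In *Handbook of Formal Languages*, vol. 3, Springer, 1997.

[12] E. A. Emerson and C. S. Jutla. Tree automata, mu-calculus and determinacy. *FOCS*, 1991.

[13] W. Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. *Theoretical Computer Science* 200, 1998.
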